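# A formality theorem for quantizations of Poisson Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that the Gerstenhaber–Schack $L_\infty$-algebra of the symmetric bialgebra $\operatorname{Sym}V$ is quasi-isomorphic to the Lie algebra governing Lie bialgebra structures on $V$. We extend this to every commutative and every cocommutative Hopf algebra $H$ in characteristic zero. The Gerstenhaber–Schack $L_\infty$-algebra of $H$ is quasi-isomorphic to the dg Lie algebra of multiplicative polyvector fields on a resolution of $H$, compatibly with any given universal quantization of Poisson Hopf algebras. For an affine algebraic group we deduce an explicit model built from three finite-dimensional dg Lie algebras. It is formal for reductive groups and for commutative groups, and it is not formal for the Heisenberg group.

## 1. Introduction

Let $k$ be a field of characteristic zero. Deformations of a bialgebra $H$ are governed by the Gerstenhaber–Schack complex [GS]
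$$\mathrm{GS}(H)=\prod_{m,n\ge1}\operatorname{Hom}(H^{\otimes m},H^{\otimes n})[2-m-n],$$
which is an $L_\infty$-algebra by the work of Markl [Ma] and Merkulov–Vallette [MV].

### Known results

* Merkulov [Me], using the Etingof–Kazhdan theorem [EK], proved that $\mathrm{GS}(\operatorname{Sym}V)$ is formal. Its cohomology is $\prod_{p,q\ge1}\operatorname{Hom}(\Lambda^qV,\Lambda^pV)[2-p-q]$ with the big bracket.
* Merkulov and Willwacher [MW] simplified the proof and classified the universal formality maps by Drinfeld associators. By twisting, these maps also apply to deformations of $\operatorname{Sym}V$, such as enveloping algebras.
* Ginot and Yalin [GY] gave an $E_3$ version for $\operatorname{Sym}V$, by comparing conilpotent bialgebras with $E_2$-algebras. See also Hinich–Lemberg [HL].
* Pulmann and Ševera [PS] quantized arbitrary Poisson Hopf algebras. Their theorem concerns the structures themselves and does not compare deformation complexes.
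* Toën's higher formality theorem [To] describes deformations of the monoidal category $\operatorname{Rep}G$; see Chen [Ch]. That problem omits the fibre functor and has a different deformation complex.

To my knowledge, no formality theorem for $\mathrm{GS}(H)$ was known for general commutative or cocommutative $H$, or even for $H=\mathcal O(SL_2)$.

### New results

Let $A$ be a commutative dg Hopf algebra. For $a=a^1\otimes\dots\otimes a^q$, put $\langle a\rangle=a^1\cdots a^q$ and write $a_{(1)}\otimes a_{(2)}$ for the coproduct of $A^{\otimes q}$. A *$q$-vector field* is an antisymmetric map $\pi:A^{\otimes q}\to A$ that is a derivation in each argument. It is *multiplicative* if
$$\Delta\pi(a)=\pi(a_{(1)})\otimes\langle a_{(2)}\rangle+\langle a_{(1)}\rangle\otimes\pi(a_{(2)}).\tag{1}$$
Let $\mathfrak X_q(A)$ be the complex of multiplicative $q$-vector fields, shifted by $[1-q]$. The Schouten bracket makes $\mathfrak X(A)=\bigoplus_{q\ge1}\mathfrak X_q(A)$ a dg Lie algebra.

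These definitions make sense in any $k$-linear symmetric monoidal category. We treat a cocommutative Hopf algebra as a commutative one in the opposite category. Fix a universal quantization $Q$ of Poisson Hopf algebras (see §2).

**Theorem A.** *There are $L_\infty$-morphisms $F:\mathfrak X(A)\to\mathrm{GS}(A)$, given by universal formulas for all commutative dg Hopf algebras $A$, with the following properties.*

1. *For $\pi\in\mathfrak X_q(A)$, the linear term $F_1(\pi)$ has components only for $m+n=q+1$. The antisymmetrization of its $(q,1)$-component is $\pi$.*
2. *If $p$ is a Poisson Hopf bracket on $A$, then $F$ sends the Maurer–Cartan element $\hbar p$ to the quantization given by $Q$.*

Call $A$ *hereditary* if, after forgetting its differential, every group 2-cocycle $N\to A\otimes A$ on every graded comodule $N$ is a coboundary (see §5). A *resolution* of $H$ is a morphism $f:H\to A$ of commutative dg Hopf algebras such that:

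* **(R1)** as an augmented dg algebra under $H$, we have $A=H\otimes\operatorname{Sym}W$, where $W$ is a contractible complex in degrees $\ge0$;
* **(R2)** $A$ is hereditary.

**Theorem B.** *Let $H$ be any commutative or cocommutative Hopf algebra over $k$, possibly $\mathbb Z$-graded, with no finiteness or connectedness assumption. Then $H$ has a resolution. For every resolution $f:H\to A$ there is a commutative diagram of $L_\infty$-morphisms*
$$\begin{array}{ccccc}
\mathfrak X(H)&\xleftarrow{\ \sim\ }&\mathfrak X(E_f)&\longrightarrow&\mathfrak X(A)\\
{\scriptstyle F}\downarrow&&{\scriptstyle F}\downarrow&&{\scriptstyle F}\downarrow{\scriptstyle\sim}\\
\mathrm{GS}(H)&\xleftarrow{\ \sim\ }&\mathrm{GS}(E_f)&\xrightarrow{\ \sim\ }&\mathrm{GS}(A)
\end{array}$$
*in which the marked arrows are quasi-isomorphisms. Here $E_f$ is the endomorphism prop of the arrow $f$. In particular, $\mathrm{GS}(H)\simeq\mathfrak X(A)$.*

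For algebraic groups the resolution can be eliminated. Let $G=U\rtimes L$, where $L$ is a linearly reductive affine group scheme and $\mathcal O(U)$ is a conilpotent commutative Hopf algebra, possibly graded. Every affine algebraic group over $k$ has this form [Mo].

Let $\omega$ be the cotangent space of $G$ at the identity, and let $\nu\subset\omega$ be the conormal space of $L$. Put
$$\mathfrak b=\bigoplus_{q\ge1}\prod_{p\ge0}\operatorname{Hom}(\Lambda^q\omega,\Lambda^p\omega)[2-p-q].$$
It carries the big bracket $\{\,,\}$, which is the commutator of the operation joining one output to one input. Its differential is $\{\kappa,-\}$, where $\kappa:\omega\to\Lambda^2\omega$ is dual to the Lie bracket. Let $\mathfrak b_+\subset\mathfrak b$ be the subalgebra with $p\ge1$. Let $\mathfrak b_L\subset\mathfrak b$ be the subalgebra with components $\operatorname{Hom}_L(\Lambda^q\omega,\Lambda^p\nu)$.

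For an algebraic group with Lie algebra $\mathfrak g$, these three algebras are, up to shifts, the Chevalley–Eilenberg complexes
$$C^\bullet(\mathfrak g;\Lambda^{\ge1}\mathfrak g),\qquad C^{\ge1}(\mathfrak g;\Lambda^{\ge1}\mathfrak g),\qquad C^\bullet(\mathfrak g,L;\Lambda^{\ge1}\mathfrak g).$$

**Theorem C.** *The $L_\infty$-algebra $\mathrm{GS}(\mathcal O(G))$ is quasi-isomorphic to the dg Lie algebra*
$$\mathfrak b_+\times^h_{\mathfrak b}\mathfrak b_L=\{\gamma\in\mathfrak b\otimes k[t,dt]:\ \gamma(0)\in\mathfrak b_+,\ \gamma(1)\in\mathfrak b_L\}.$$

For $L=1$ this is quasi-isomorphic to $\mathfrak b_+$. Taking in addition $\mathcal O(U)=\operatorname{Sym}V$ recovers the formality of $\mathrm{GS}(\operatorname{Sym}V)$.

**Corollary D.** *Let $G$ be an affine algebraic group, not necessarily connected.*

1. *If $G$ is reductive, there is an $L_\infty$-quasi-isomorphism*
$$\big(\Lambda^{\ge1}\mathfrak g/(\Lambda^{\ge1}\mathfrak g)^G\big)[1]\longrightarrow\mathrm{GS}(\mathcal O(G)),$$
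*where the source has zero differential and the Schouten bracket.*
2. *$\mathrm{GS}(\mathcal O(G))$ is also formal if $G$ is commutative or its unipotent radical has dimension one.*
3. *$\mathrm{GS}(\mathcal O(G))$ is not formal if $G$ is the three-dimensional Heisenberg group.*

By (3), the dg Lie algebras in Theorems B and C cannot in general be replaced by their cohomology. We do not address $E_3$-structures or the classification of the morphisms $F$.

The idea of lifting a quantization along an acyclic dg prop comes from [Me, MW]. The new ingredients are an acyclicity theorem in the presence of an antipode (§3) and the hereditary resolutions (§5).

## 2. Conventions and quoted results

**Categories.** We work in one of the following symmetric monoidal categories $\mathcal C$:

* graded vector spaces, when $H$ is commutative;
* their opposite category, enlarged by formal countable direct sums and images of idempotents, when $H$ is cocommutative;
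* graded representations of $L$, in §7 only.

In the second case $\operatorname{Hom}(\bigoplus X_i,\bigoplus Y_j)=\prod_i\bigoplus_j\operatorname{Hom}(X_i,Y_j)$. In all three cases idempotents split, and countable direct sums exist and commute with $\otimes$. Hence symmetric algebras exist.

The grading of an object of $\mathcal C$ is called *internal*. It is carried by all Hom spaces and enters the Koszul signs, which we suppress. The words "degree" and "dg" refer to a separate cohomological grading, in which $H$ has degree $0$. The algebras $\mathrm{GS}(H)$ and $\mathfrak b_+$ lie in degrees $\ge0$, so $L_\infty$-morphisms between them extend to the product totalizations used in [Me].

Sweedler notation and the language of group schemes abbreviate identities between morphisms in $\mathcal C$. For a prop $E$, the component $E(m,n)$ has $m$ inputs and $n$ outputs.

**(Q1) The minimal model** [Ma]. The prop $\mathsf{Bi}$ of bialgebras without unit and counit has a minimal model $\mathsf{Bi}_\infty$. It is freely generated by operations $e_{m,n}$ of degree $3-m-n$ without symmetries, where $m,n\ge1$ and $m+n\ge3$. The $e_{m,1}$ generate the $A_\infty$ operad, and dually for the $e_{1,n}$.

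**(Q2) The deformation complex** ([MV], especially Part II, §3; [Me, §4.1] for the $(1,1)$-component). Let $\rho:\mathsf{Bi}\to E$ be a morphism of dg props. Then $\mathrm{GS}(E)=\prod_{m,n\ge1}E(m,n)[2-m-n]$ is an $L_\infty$-algebra, strictly functorial in $E$.

Its Maurer–Cartan elements over a local Artin dg algebra $(R,\mathfrak m)$ are the pairs consisting of:

* an element $D\in E(1,1)\otimes\mathfrak m$ of degree one with $dD+D^2=0$;
* a dg morphism $\mathsf{Bi}_\infty\to(E\otimes R,\,d+[D,-])$ reducing to $\rho$.

Its differential is the Gerstenhaber–Schack differential $d\pm d_H\pm d_C$. Here $d_H$ is the Hochschild differential, which raises $m$, and
$$(d_Cu)(a)=\langle a_{(1)}\rangle\otimes u(a_{(2)})+\sum_{i=1}^n(-1)^i\Delta_iu(a)+(-1)^{n+1}u(a_{(1)})\otimes\langle a_{(2)}\rangle.$$
The opposite prop $\mathsf{Bi}_\infty^{\mathrm{op}}$ also satisfies (Q1) and (Q2). We use it in the cocommutative case, so that passing to the opposite category does not change $\mathrm{GS}(H)$.

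**(Q3) Quantization** [PS, Theorem 5.3]. Let $\widehat{\mathsf{PH}}$ be the prop of Poisson Hopf algebras, completed by the number of brackets, and let $\mu$ denote the product. A *universal quantization* is a morphism $Q:\mathsf{Bi}\to\widehat{\mathsf{PH}}$ such that:

* $Q(\mu)=\mu$ and $Q(\Delta)=\Delta$ modulo terms containing a bracket;
* $Q(\mu)-Q(\mu)^{\mathrm{op}}$ is the Poisson bracket modulo terms containing at least two brackets.

Pulmann and Ševera construct one from each Drinfeld associator. In their formulas the power of $\hbar$ counts brackets.

**Standard facts.** The operad $\mathsf{Lie}_\infty$ is free on antisymmetric operations $l_q$ of degree $2-q$, for $q\ge2$. Its cohomology is $\mathsf{Lie}$, in degree $0$. Antisymmetrization defines a morphism from $\mathsf{Lie}_\infty$ to the $A_\infty$ operad [LM].

An $L_\infty$-morphism is the same as a natural transformation of Maurer–Cartan functors on local Artin dg algebras. This follows from Yoneda's lemma, because a Chevalley–Eilenberg coalgebra is the union of its finite-dimensional dg subcoalgebras.

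We use the structure theorems for Hopf algebras in characteristic zero as in [Ca], and the comparison theorem for complete filtrations in the following form.

$(*)$ Suppose two complexes have the form $\prod_{j\ge0}K_j$, with differential $d$ plus terms raising $j$. A componentwise chain map that is a quasi-isomorphism on each $(K_j,d)$ is a quasi-isomorphism.

**Multiplicative fields.** Identity (1) says that $\pi$ is $\Delta$-related to the field $(\pi,\pi)=\pi\otimes\langle\,\rangle+\langle\,\rangle\otimes\pi$ on $A\otimes A$. The map $\pi\mapsto(\pi,\pi)$ preserves Schouten brackets, so $\mathfrak X(A)$ is a Lie algebra. In the same way, $\mathfrak X(E)$ is defined for every dg prop $E$ equipped with commutative Hopf operations.

Apply $\varepsilon\otimes\varepsilon$ to (1). Then apply $\mu(S\otimes1)$ to (1) and convolve with $S$. This gives
$$\varepsilon\pi=0,\qquad S\pi(a)=-S\langle a_{(1)}\rangle\,\pi(a_{(2)})\,S\langle a_{(3)}\rangle.\tag{2}$$

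## 3. An acyclic prop

Let $\mathsf P$ be the prop generated by the operations $\mu,\eta,\Delta,\varepsilon,S$ of a commutative Hopf algebra, together with multiplicative $q$-vector fields $l_q$ of degree $2-q$ for $q\ge2$. We call the $l_q$ *brackets*.

Define $d$ to be zero on the Hopf operations and to be the differential of $\mathsf{Lie}_\infty$ on the brackets. This respects the relations, because Schouten brackets of multiplicative fields are multiplicative. The prop $\mathsf P$ lies in degrees $\le0$, and $H^0(\mathsf P)=\mathsf{PH}$. It is also graded by the number of brackets, which $d$ raises by one.

**Proposition 1.** *$H^i(\mathsf P)=0$ for $i<0$.*

The proof gives a normal form for $\mathsf P$. For related normal forms without an antipode, see [EE].

Let $\mathsf F=\operatorname{Sym}\circ\,\mathsf{Lie}_\infty^{\ge2}$. Thus $\mathsf F(s)$ is spanned by forests with $s$ labelled leaves in which every tree contains a bracket, and $\mathsf F(0)=k$. By the Künneth formula its cohomology lies in degree $0$.

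Fix $m,n$. For $s=(s_1,\dots,s_n)$ put $\Sigma_s=\prod_i\Sigma_{s_i}$. Let $\Gamma_s$ be the free group on letters $x_i$ and $y_{i,j}$, where $1\le i\le n$ and $1\le j\le s_i$. Let $\mathcal W_s\subset\Gamma_s^m$ consist of the tuples of reduced words in which each $y_{i,j}$ occurs exactly once in total, with exponent $+1$.

A tuple $w\in\mathcal W_s$ defines a word map $G^{n+|s|}\to G^m$ for every group $G$. It therefore defines a Hopf operation
$$w^*:A^{\otimes m}\to\bigotimes_i(A\otimes A^{\otimes s_i}).$$
Given $\phi_i\in\mathsf F(s_i)$, follow $w^*$ by $\bigotimes_i\mu(1\otimes\phi_i)$. This defines a chain map
$$\Theta:\bigoplus_s\Big(k[\mathcal W_s]\otimes\bigotimes_i\mathsf F(s_i)\Big)_{\Sigma_s}\longrightarrow\mathsf P(m,n).$$
The source has cohomology only in degree $0$, so it suffices to prove that $\Theta$ is bijective.

*Surjectivity.* Call an operation *algebraic* if it is built from $\mu,\eta$ and brackets. We first show that $\mathsf P$ is spanned by composites $(\psi_1\otimes\dots\otimes\psi_n)\circ h$, with each $\psi_i$ algebraic and $h$ bracket-free. It suffices to show that their span is stable under applying a generator to some outputs.

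This is clear for $\mu,\eta,l_q$. For $\Delta$ and $\varepsilon$ it follows from (1), (2) and the bialgebra axioms. Since $S$ is an algebra map, the remaining case is $S\circ l_q\circ(\psi_1\otimes\dots\otimes\psi_q)$. By (2) and the case of $\Delta$, this can be rewritten with $S$ applied only to algebraic operations having fewer brackets. Induction completes this step.

Now expand by the Hopf axioms and the Leibniz rule. We find that $\mathsf P(m,n)$ is spanned by *monomials*, formed as follows:

* take an iterated coproduct of each input;
* apply $S$ to some of the resulting Sweedler factors;
* use each factor once, either as a bare factor of an output or as a leaf of a tree that is a factor of an output.

Next we remove $S$ from the leaves. A tree with a leaf $Sb$ at depth $r\ge1$ has the form $X_1\cdots X_r(Sb)$. Here each $X_j$ is a derivation obtained by fixing the other arguments of a bracket. For $J\subset\{1,\dots,r\}$, let $X_J$ be the ordered composite of the $X_j$ with $j\in J$. Apply $X_1\cdots X_r$ to $S(b_{(1)})b_{(2)}=\varepsilon(b)1$ and convolve with $S$. This gives
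$$X_1\cdots X_r(Sb)=-\sum_{J\subsetneq\{1,\dots,r\}}\pm X_J(Sb_{(1)})\,X_{J^c}(b_{(2)})\,Sb_{(3)}.$$
On the right, the chosen $S$ has smaller depth or is now on a bare factor. No other leaf has greater depth than before. By induction on the sum of the depths of the leaves carrying $S$, we may assume that no leaf carries $S$.

Finally, read the Sweedler factors of each input in order. Write $x_i^{\pm1}$ for a bare factor in output $i$, with exponent $-1$ when it carries $S$. Write $y_{i,j}$ for leaf $j$ of output $i$. The resulting words reduce to a tuple $w\in\mathcal W_s$, and the monomial equals $\pm\Theta(w\otimes\phi)$.

*Injectivity.* Let $C=\operatorname{Mat}_N^*$ be the matrix coalgebra. Ignoring differentials, put
$$B=\operatorname{Sym}(\mathsf{Lie}_\infty(C))=\mathcal O(\operatorname{Mat}_N)\otimes\mathsf F(C).$$
This is the free object on $C$ among commutative algebras equipped with polyvector fields $l_q$. Such algebras form a monoidal category, with brackets $(l_q,l_q)$ on a tensor product. So the coalgebra structure of $C$ extends to a bialgebra structure on $B$ satisfying (1).

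Invert the group-like element $\det$. The brackets extend uniquely to
$$B_N=\mathcal O(GL_N)\otimes\mathsf F(C).$$
Identity (1) persists, because both sides are multiderivations along $\Delta$.

The bialgebra $B_N$ has an antipode. Indeed, it is graded by the number of brackets. The projection $p_0$ onto its degree-zero part $\mathcal O(GL_N)$ has convolution inverse $Sp_0$. The $j$-th convolution power of $Sp_0*(\mathrm{id}-p_0)$ vanishes on elements with fewer than $j$ brackets. Hence $\mathrm{id}$ is convolution invertible, and $B_N$ is a graded $\mathsf P$-algebra.

Evaluate $\Theta(w\otimes\phi)$ on $C^{\otimes m}\subset B_N^{\otimes m}$. The result is the class of $f_w\otimes\phi$ in
$$\Big(\operatorname{Mat}_N^{\otimes m}\otimes\mathcal O(GL_N^n)\otimes C^{\otimes|s|}\otimes\bigotimes_i\mathsf F(s_i)\Big)_{\Sigma_s},$$
where
$$f_w(X,Y)=w_1(X,Y)\otimes\dots\otimes w_m(X,Y)$$
is multilinear in the matrices $Y_{i,j}$. For different $s$ these spaces are distinct direct summands of $\operatorname{Hom}(C^{\otimes m},B_N^{\otimes n})$.

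Take any finite $\Sigma_s$-stable subset of $\mathcal W_s$. Free groups are residually finite, so some finite quotient of $\Gamma_s$ separates all the words that occur in it. In the regular representation of this quotient, these words give linearly independent matrices. Thus the corresponding functions $f_w$ are linearly independent for a suitable $N$.

The map $w\mapsto f_w$ is $\Sigma_s$-equivariant, and taking coinvariants is exact. So every nonzero element of the source of $\Theta$ acts nontrivially on some $B_N$. ∎

## 4. Proof of Theorem A

Let $\widehat{\mathsf P}$ be the completion of $\mathsf P$ by the number of brackets. Since $d$ is homogeneous for this grading, Proposition 1 shows that $\widehat{\mathsf P}\to\widehat{\mathsf{PH}}$ is a surjective quasi-isomorphism. We lift $Q$ to a dg morphism
$$\Psi:\mathsf{Bi}_\infty\to\widehat{\mathsf P}$$
by induction on $m+n$. Lift the images of $e_{2,1}$ and $e_{1,2}$ arbitrarily. For $m+n>3$, the element $\Psi(de_{m,n})$ is already defined. It is a cycle with zero image in $\widehat{\mathsf{PH}}$, so we can choose $\Psi(e_{m,n})$ to be a primitive of it.

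Boundaries contain at least two brackets. Hence the conditions in (Q3) also hold for $\Psi(e_{2,1})$ and $\Psi(e_{1,2})$. The other $\Psi(e_{m,n})$ have negative degree, so they have no bracket-free part.

**Lemma 2.** *The one-bracket part $l_q'$ of the antisymmetrization of $\Psi(e_{q,1})$ equals $l_q$.*

*Proof.* For $q=2$ this is (Q3). The antisymmetrized operations define a dg morphism from $\mathsf{Lie}_\infty$ to $\widehat{\mathsf P}$, and none of them has a bracket-free part. The two-bracket parts of their relations therefore read
$$dl_q'=\sum_{i+j=q+1,\ i,j\ge2}\pm\, l_i'\circ l_j',$$
with the same shuffles and signs as in $dl_q$. By induction, $d(l_q'-l_q)=0$. For $q\ge3$, Proposition 1 shows that $l_q'-l_q$ is a boundary. It has only one bracket, so it is zero. ∎

Let $E$ be a dg prop with commutative Hopf operations. Let $\pi=\sum\pi_q$ be a Maurer–Cartan element of $\mathfrak X(E)\otimes\mathfrak m$. The component $\pi_1$ commutes with all Hopf operations, by the Leibniz rule, (1) and (2). The Maurer–Cartan equation says that $d\pi_1+\pi_1^2=0$ and that $l_q\mapsto\pi_q$ defines a dg morphism
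$$\mathsf P\to(E\otimes R,\ d+[\pi_1,-]).$$
This extends to $\widehat{\mathsf P}$, since $\mathfrak m$ is nilpotent. By (Q2), its composite with $\Psi$, together with $D=\pi_1$, is a Maurer–Cartan element of $\mathrm{GS}(E)\otimes\mathfrak m$.

The construction is natural in $R$ and $E$. It therefore defines an $L_\infty$-morphism $F:\mathfrak X(E)\to\mathrm{GS}(E)$, natural in $E$.

On $\mathfrak X_1$, the map $F_1$ is the inclusion into $E(1,1)$. On the other $\mathfrak X_q$ it is given by the one-bracket parts of the $\Psi(e_{m,n})$. Such a part involves $l_q$ only if $2-q=3-m-n$. Together with Lemma 2, this proves property 1.

For $\pi=\hbar p$, the representation of $\widehat{\mathsf P}$ factors through $\widehat{\mathsf{PH}}$. This proves property 2. ∎

## 5. Hereditary resolutions

Let $A$ be a commutative dg Hopf algebra in $\mathcal C$, in degrees $\ge0$. Let $N$ be a left comodule, with coaction $v\mapsto v_{(-1)}\otimes v_{(0)}$. Its group cochains are $C^n(N)=\operatorname{Hom}(N,A^{\otimes n})$, with differential
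$$(\partial u)(v)=v_{(-1)}\otimes u(v_{(0)})+\sum_{i=1}^n(-1)^i\Delta_iu(v)+(-1)^{n+1}u(v)\otimes1.$$
Write $Z^n(N)$ for the kernel of $\partial$. Thus $A$ is hereditary when $Z^2(N)=\partial C^1(N)$ for every graded comodule $N$.

Put $\bar A=\ker\varepsilon$. A cochain is *normalized* if it takes values in $\bar A^{\otimes n}$. Any 2-cocycle $c$ becomes normalized after subtracting $\partial(\eta\circ(\varepsilon\otimes\varepsilon)c)$.

**Proposition 3.** *Every commutative Hopf algebra $H$ in $\mathcal C$ has a resolution.*

*Proof.* We first kill one cocycle. Let $B$ be a commutative dg Hopf algebra and $N$ a graded comodule, both in degrees $\ge0$. Let $c:N\to\bar B^{\otimes2}$ be a normalized cocycle of degree $0$.

On the graded algebra $B\otimes\operatorname{Sym}N$, put
$$\varepsilon(v)=0,\qquad\Delta v=v\otimes1+v_{(-1)}\otimes v_{(0)}-c(v)\qquad(v\in N).$$
Coassociativity is the equation $\partial c=0$. The result is the Hopf algebra of the group extension defined by $-c$.

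Now adjoin a shifted copy $dN$ of $N$, and form the dg algebra
$$B'=B\otimes\operatorname{Sym}(N\oplus dN),\qquad d(v)=dv.$$
It is freely generated by $N$ as a commutative dg algebra under $B$. Hence $\Delta,\varepsilon,S$ extend uniquely to dg algebra maps. The Hopf axioms hold because they hold on $B$ and $N$. The inclusion $\iota:N\to\bar{B'}$ satisfies $\partial\iota=c$.

Next we use a universal cocycle, in the spirit of Cuntz–Quillen [CQ]. Give $N(B)=\bar B\otimes\bar B$ the coaction
$$x\otimes y\longmapsto\Delta x\otimes y-x\otimes\Delta y+x\otimes y\otimes1.$$
It is the comodule of 2-cycles in the normalized cobar resolution of $k$. By the formula for $\partial$, normalized 2-cocycles on $N$ are exactly the comodule maps $N\to N(B)$. So $B$ is hereditary as soon as the identity of $N(B)$ is a coboundary.

Start with $A_{-1}=k$ and $A_0=H$. We construct dg Hopf algebras $A_i$ and compatible maps $u_i:N(A_{i-1})\to\bar A_i$ such that $\partial u_i$ is the inclusion $N(A_{i-1})\to N(A_i)$. Take $u_0=0$.

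Suppose $A_i$ and $u_i$ are given. The subcomodule $N(A_{i-1})\subset N(A_i)$ is a direct summand as a graded object. Extend $u_i$ by zero on a complement, obtaining $\tilde u:N(A_i)\to\bar A_i$. The cocycle $\mathrm{id}-\partial\tilde u$ descends to
$$N_i=N(A_i)/N(A_{i-1}).$$
Kill it as above to obtain $A_{i+1}$, and put $u_{i+1}=\tilde u+\iota\circ\mathrm{pr}$. This map extends $u_i$, and its coboundary is the inclusion.

The union is $A=H\otimes\operatorname{Sym}\bigoplus_i(N_i\oplus dN_i)$, which satisfies (R1). The $u_i$ assemble to a map $u:N(A)\to\bar A$ with $\partial u=\mathrm{id}$, which proves (R2). ∎

**Lemma 4.** *Let $A$ be hereditary and in degrees $\ge0$. For every dg comodule $N$, the inclusion*
$$Z^1(N)[-1]\longrightarrow\prod_{n\ge1}C^n(N)[-n]$$
*is a quasi-isomorphism.*

*Proof.* Let $k\to I^0\to I^1\to\cdots$ be the cobar resolution, with $I^n=A\otimes A^{\otimes n}$. The counit contracts it as a complex of dg objects. So its cycles $K^n\subset I^n$ are dg subcomodules and are direct summands as objects. Writing $\operatorname{Hom}^A$ for comodule maps, we have
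$$\operatorname{Hom}^A(N,I^n)=C^n(N),\qquad\operatorname{Hom}^A(N,K^n)=Z^n(N).$$

The identity of $K^2$ is a 2-cocycle. Hence $I^1\to K^2$ has a section as a map of graded comodules, and $K^2$ is a summand of a cofree comodule. A comodule map out of such a summand that is split injective on objects is also split injective on comodules. Thus $K^2\to I^2$ splits, and $K^3$ is a summand of $I^2$. Continuing, we find that
$$0\to K^1\to I^1\to I^2\to\cdots$$
has a contraction $h$ by graded comodule maps.

Let $T$ be the total complex of this sequence. Each degree of $T$ involves only finitely many terms, because $A$ is nonnegatively graded. We have $[\partial+d,h]=1+[d,h]$, and $[d,h]$ lowers the position in the sequence. So this null-homotopic chain map is invertible, and $T$ is a contractible dg comodule.

The same finiteness shows that $T$ is the product of its terms. Therefore the acyclic complex $\operatorname{Hom}^A(N,T)$ is the cone of the stated inclusion. ∎

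## 6. Proof of Theorem B

Let $f:H\to A$ be a resolution. Write $\omega_H=\bar H/\bar H^2$ and $\omega_A=\omega_H\oplus W$ for the cotangent objects. They carry the adjoint coactions $\bar a\mapsto a_{(1)}Sa_{(3)}\otimes\overline{a_{(2)}}$.

By (R1), the maps $H\to A$ and $\omega_H\to\omega_A$ are split injective homotopy equivalences of complexes. So are their tensor and exterior powers.

### Step 1. The bottom row

Define the dg prop $E_f$ by
$$E_f(m,n)=\{(u,v)\in\operatorname{End}_H(m,n)\times\operatorname{End}_A(m,n):\ f^{\otimes n}u=vf^{\otimes m}\}.$$
This is the pullback of two quasi-isomorphisms into $\operatorname{Hom}(H^{\otimes m},A^{\otimes n})$, one of which is surjective. So both projections are quasi-isomorphisms. By $(*)$, they induce quasi-isomorphisms on $\mathrm{GS}$. The diagram in the theorem commutes by naturality of $F$.

By $(*)$ again, restriction is a quasi-isomorphism of complexes
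$$\mathrm{res}:\mathrm{GS}(A)\longrightarrow\mathcal M:=\prod_{m,n\ge1}\operatorname{Hom}(H^{\otimes m},A^{\otimes n})[2-m-n].$$
Each degree of $\mathcal M$ involves only finitely many pairs $(m,n)$.

### Step 2. Hochschild cohomology

We need the following form of the Hochschild–Kostant–Rosenberg theorem.

*For an $H$-module $M$ in $\mathcal C$ and $q\ge1$, antisymmetrization identifies $HH^q(H,M)$ with the antisymmetric multiderivations $H^{\otimes q}\to M$.*

The shear map
$$u\longmapsto\big(a\mapsto u(a_{(1)})\langle a_{(2)}\rangle\big)\tag{3}$$
is invertible by means of the antipode. It identifies the Hochschild complex for the action on $M$ through $\varepsilon$ with the Hochschild complex for the given action. It respects permutations and multiderivations. So it suffices to show that the projection of the bar complex $H^{\otimes\bullet}\to\Lambda^\bullet\omega_H$ is a homotopy equivalence.

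Both complexes lie in the category of graded vector spaces or its opposite, so a quasi-isomorphism suffices. For a symmetric algebra or coalgebra this is the Koszul calculation. The general case reduces to it:

* A commutative $H$ is a filtered union of finitely generated Hopf subalgebras. These are smooth at the identity by Cartier's theorem; see [Ms] for the super case. Their groups $\operatorname{Tor}(k,k)$ depend only on the completed local ring at the identity.
* For a cocommutative $H$, the irreducible component of $1$ is a direct summand as a coalgebra. It is a symmetric coalgebra by the Cartier–Milnor–Moore and Poincaré–Birkhoff–Witt theorems.

This proves the statement.

The shear map also identifies the antisymmetric multiderivations $H^{\otimes q}\to A^{\otimes n}$ with $C^n(\Lambda^q\omega_H)$, where $\omega_H$ is an $A$-comodule through $f$. Substituting (3) into $d_C$ turns it into $\partial$; geometrically, this is right trivialization of the tangent bundle. In the same way,
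$$\mathfrak X_q(A)=Z^1(\Lambda^q\omega_A)[1-q].$$
By Lemma 4 and $(*)$, the restriction map
$$j_q:\mathfrak X_q(A)\longrightarrow\mathcal M_q:=\prod_{n\ge1}C^n(\Lambda^q\omega_H)[2-q-n]$$
is therefore a quasi-isomorphism.

### Step 3. The right vertical arrow

Let $\tau_q\subset\mathcal M$ consist of all components with $m<q$, together with the $d_H$-cocycles with $m=q$. Put $\tau_0=0$. These are subcomplexes, and they exhaust $\mathcal M$ by the finiteness noted in Step 1.

By Step 2, antisymmetrization of the components with $m=q$ is a surjective chain map
$$\tau_q/\tau_{q-1}\longrightarrow\mathcal M_q.$$
Its kernel is the cone of the isomorphism $d_H$ from $(q-1)$-cochains modulo cocycles onto $q$-coboundaries. So this map is a quasi-isomorphism.

Let $\pi\in\mathfrak X_q(A)$. By Theorem A(1), the components of $F_1(\pi)$ have $m\le q$. The $(q+1,1)$-component of the equation $dF_1=F_1d$ says that $F_1(\pi)_{q,1}$ is a $d_H$-cocycle. Hence $\mathrm{res}\circ F_1$ maps $\bigoplus_{i\le q}\mathfrak X_i(A)$ into $\tau_q$.

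By Theorem A(1) again, the composite
$$\mathfrak X_q(A)\longrightarrow\tau_q/\tau_{q-1}\longrightarrow\mathcal M_q$$
is $j_q$. Induction on $q$ and passage to the union show that $\mathrm{res}\circ F_1$ is a quasi-isomorphism. Hence so is $F_1$.

### Step 4. The upper left arrow

Restriction $Z^1(\Lambda^q\omega_A)\to Z^1(\Lambda^q\omega_H)$ is a quasi-isomorphism by Lemma 4 and $(*)$.

It is also surjective. Extend a given cocycle to any cochain $u$ on $\Lambda^q\omega_A$. Then $\partial u$ descends to a 2-cocycle on $\Lambda^q\omega_A/\Lambda^q\omega_H$. By (R2) this has a primitive, which we subtract from $u$.

Up to shift, $\mathfrak X_q(E_f)\to\mathfrak X_q(H)$ is a pullback of this surjective quasi-isomorphism. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Put $H=\mathcal O(G)$. As a complex, a homotopy fibre product $\mathfrak a\times^h_{\mathfrak c}\mathfrak d$ of subalgebras of $\mathfrak c$ is naturally quasi-isomorphic to
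$$\operatorname{Cone}(\mathfrak d\to\mathfrak c/\mathfrak a)[-1].\tag{4}$$

### Step 1. An equivariant resolution

Apply Proposition 3 in the category of $L$-modules. We obtain a resolution $\mathcal O(U)\to B=\mathcal O(U')$. Put $A=\mathcal O(U'\rtimes L)=B\otimes\mathcal O(L)$. Then $H\to A$ satisfies (R1).

An $A$-comodule is the same as a $B$-comodule in $L$-modules. The comodules $B\otimes B^{\otimes p}$ are injective, because $\operatorname{Hom}^A(N,B\otimes X)=\operatorname{Hom}_L(N,X)$ is exact in $N$. So the complex $\operatorname{Hom}_L(N,B^{\otimes\bullet})$ computes $\operatorname{Ext}_A^\bullet(N,k)$, as does $C^\bullet(N)$. Its second cohomology vanishes, so $A$ is hereditary. By Theorem B,
$$\mathrm{GS}(H)\simeq\mathfrak X(A).$$

Define $\mathfrak b',\mathfrak b_+',\mathfrak b_L'$ as in §1, using $\omega'=\omega\oplus W$ and $\nu'=\nu\oplus W$ and adding the differential induced by that of $W$. The pullback construction of §6, Step 1, applies to $\omega\to\omega'$ and, $L$-equivariantly, to $\nu\to\nu'$. With $(*)$, it gives compatible zigzags of quasi-isomorphisms between the primed and unprimed dg Lie algebras. It therefore suffices to prove
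$$\mathfrak X(A)\simeq\mathfrak b_+'\times^h_{\mathfrak b'}\mathfrak b_L'.$$

### Step 2. Linearization

The projections $A^{\otimes p}\to\Lambda^p\omega'$ define the van Est chain map from group cochains to Chevalley–Eilenberg cochains. On a multiplicative field $\pi$ it gives the linear part $\lambda\pi:\Lambda^q\omega'\to\omega'$ at the identity. Multiplicative fields vanish at the identity by (2), so taking linear parts preserves brackets. Thus $\lambda:\mathfrak X(A)\to\mathfrak b_+'$ is a dg Lie morphism.

Let $\mathfrak s\subset\mathfrak b'$ be the abelian part with $p=0$. Form the semidirect product
$$\mathfrak Y=\mathfrak X(A)\ltimes\mathfrak s,\qquad[\pi,r]=\{\lambda\pi,r\}.$$
Add to its differential the group coboundary $\partial r=\overleftarrow r-\overrightarrow r$, the difference of the left- and right-invariant fields with value $r$ at the identity. This is the dg Lie algebra of the usual crossed module of multiplicative fields; compare [BCLX].

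We check that $\partial$ is a derivation. On two elements of $\mathfrak s$, the required identity is the corresponding identity in $\mathfrak b'$. For $\pi\in\mathfrak X(A)$ and $r\in\mathfrak s$, the fields $\pi$ and $\overleftarrow r$ are $\Delta$-related to $(\pi,\pi)$ and $(0,\overleftarrow r)$. So $[\pi,\overleftarrow r]$ is related to $(0,[\pi,\overleftarrow r])$, which means that it is left-invariant. Likewise $[\pi,\overrightarrow r]$ is right-invariant. Since $\pi$ vanishes at the identity, both have the same value there, namely the contraction of $r$ with $\lambda\pi$. Thus
$$\partial[\pi,r]=(-1)^{|\pi|}[\pi,\partial r].$$

Extending $\lambda$ by the identity on $\mathfrak s$ gives a dg Lie morphism $\mathfrak Y\to\mathfrak b'$. It induces an isomorphism
$$\mathfrak Y/\mathfrak X(A)\cong\mathfrak b'/\mathfrak b_+'.\tag{5}$$

### Step 3. Fields vanishing along $L$

Let $\mathfrak X_L\subset\mathfrak X(A)$ be the subalgebra of fields with values in $\ker(A\to\mathcal O(L))$. The 1-cocycles on $U'\rtimes L$ that vanish on $L$ are exactly the $L$-equivariant 1-cocycles on $U'$. Hence $\lambda(\mathfrak X_L)\subset\mathfrak b_L'$, and $\mathfrak Y_L=\mathfrak X_L\oplus\mathfrak s^L$ is a dg Lie subalgebra of $\mathfrak Y$.

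Every 1-cocycle on $L$ is a coboundary, and $\partial r$ vanishes on $L$ exactly when $r$ is $L$-invariant. So $\partial:\mathfrak s/\mathfrak s^L\to\mathfrak X(A)/\mathfrak X_L$ is bijective. Therefore $\mathfrak Y_L\to\mathfrak Y$ is a quasi-isomorphism.

We claim that $\lambda:\mathfrak Y_L\to\mathfrak b_L'$ is also a quasi-isomorphism. It factors as
$$\mathfrak Y_L\hookrightarrow\bigoplus_{q\ge1}\prod_{p\ge0}\operatorname{Hom}_L(\Lambda^q\omega',B^{\otimes p})[2-p-q]\longrightarrow\mathfrak b_L'.$$
The first arrow is a quasi-isomorphism by Lemma 4, applied in $L$-modules.

The second arrow is the van Est map. By naturality and $(*)$, we may first replace $\omega'$ by $\omega$, and then $(B,\nu')$ by $(\mathcal O(U),\nu)$. The resulting map is obtained by applying $\operatorname{Hom}_G(\Lambda^q\omega,-)$ to
$$\mathcal O(U^{\bullet+1})\longrightarrow\Omega^\bullet(U),\qquad f_0\otimes\dots\otimes f_p\longmapsto f_0\,df_1\cdots df_p.$$
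Both complexes resolve $k$. For the de Rham complex this holds because a conilpotent commutative Hopf algebra is a free graded commutative algebra. Both consist of $G$-modules coinduced from $L$, which are injective. So the map is a $G$-equivariant homotopy equivalence, and the claim follows.

### Step 4. Conclusion

By (4), (5) and Step 3, both dg Lie morphisms
$$\mathfrak X(A)\longleftarrow\mathfrak X(A)\times^h_{\mathfrak Y}\mathfrak Y_L\longrightarrow\mathfrak b_+'\times^h_{\mathfrak b'}\mathfrak b_L'$$
are quasi-isomorphisms. ∎

The form of this answer parallels Safronov's description of Poisson–Lie structures through shifted Poisson structures on $BG$ [Sa].

## 8. Proof of Corollary D

**Reductive groups and one-dimensional radicals.** By §7, Step 3, the complex $\operatorname{Hom}_L(N,\Lambda^\bullet\nu)$ computes $\operatorname{Ext}_G^\bullet(N,k)$. If $\dim U\le1$, then $\mathcal O(G)$ is therefore hereditary and is its own resolution. By Theorem B,
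$$F:\mathfrak X(\mathcal O(G))\to\mathrm{GS}(\mathcal O(G))$$
is a quasi-isomorphism. Its source has zero differential.

If $G$ is reductive, every multiplicative field equals $\overleftarrow r-\overrightarrow r$ for some $r\in\Lambda^{\ge1}\mathfrak g$, unique modulo invariants. The map $r\mapsto\overleftarrow r-\overrightarrow r$ preserves Schouten brackets. This proves (1) and the second case of (2).

**Commutative groups.** Here $\kappa=0$ and $L$ acts trivially on $\omega$. Hence $\mathfrak b_++\mathfrak b_L=\mathfrak b$. By (4), the homotopy fibre product is quasi-isomorphic to its subalgebra $\mathfrak b_+\cap\mathfrak b_L$, which has zero differential. This completes (2).

**The Heisenberg group.** Let $\mathfrak g$ have basis $x,y,z$, with $[x,y]=z$ and $z$ central. By Theorem C, we must show that $\mathfrak b_+$ is not formal. This algebra lies in degrees $\ge0$, and $H^0(\mathfrak b_+)=\operatorname{Der}\mathfrak g$.

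Over $k[\epsilon]/(\epsilon^2)$, the relations
$$[x,y]=z,\qquad[z,x]=\epsilon x,\qquad[z,y]=-\epsilon y$$
define a Lie algebra $\mathfrak g_\epsilon$, and hence a Maurer–Cartan element $\epsilon c$. The zeroth cohomology of $\mathfrak b_+[\epsilon]$ twisted by $\epsilon c$ is $\operatorname{Der}\mathfrak g_\epsilon$.

Suppose $\mathfrak b_+$ is formal, and twist a formality morphism by $\epsilon c$. This identifies the Lie algebra $\operatorname{Der}\mathfrak g_\epsilon$, compatibly with reduction modulo $\epsilon$, with
$$\{D+\epsilon D':\ D,D'\in\operatorname{Der}\mathfrak g,\ D\cdot[c]=0\}\subset(\operatorname{Der}\mathfrak g)[\epsilon].$$
It follows that two commuting derivations of $\mathfrak g$ that both lift to $\mathfrak g_\epsilon$ have commuting lifts.

The derivations $\operatorname{ad}x$ and $\operatorname{ad}y$ of $\mathfrak g$ commute. Their lifts are $\operatorname{ad}_\epsilon x+\epsilon D_1$ and $\operatorname{ad}_\epsilon y+\epsilon D_2$, with $D_1,D_2\in\operatorname{Der}\mathfrak g$. The commutator of these lifts is
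$$\epsilon\big(\operatorname{diag}(1,-1,0)+\operatorname{ad}(D_1y-D_2x)\big).$$
It is nonzero, because inner derivations of $\mathfrak g$ take values in $kz$. This contradiction proves (3). ∎
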